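\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}

\newcommand{\Ci}{C^{\infty}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Quant}{\mathcal{Q}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\PU}{PU}

\title[The optimal remainder in geometric quantization]{The optimal remainder in geometric quantization with metaplectic correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Geometric quantization, Half-form bundle, Almost representation, No-go theorem}
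\subjclass{53D50, 53D55, 81S10, 22E65}

\begin{document}

\begin{abstract}
Charles identified the quantum spaces attached to the complex structures of a compact symplectic manifold, naturally and functorially up to $O(k^{-1})$. We prove that this rate is optimal among all continuous unitary identifications, with no microlocal assumption: any smaller remainder forces the identifications to be degenerate. The same holds for the curvature of invariant connections. Both results come from a sharp no-go theorem. On a closed symplectic manifold of dimension $2n$, an almost representation of the Poisson algebra, or of the Hamiltonian group, with defect $\ep$ and dimension small compared to $\ep^{-n}$ is trivial up to $O(\ep)$. This also answers a question of Charles and Polterovich on abstract quantizations.
\end{abstract}

\maketitle

\section{Introduction}

The quantum space of a prequantized symplectic manifold depends on a complex structure, and one would like to identify the spaces given by different choices. Ginzburg and Montgomery \cite{GM} showed that in general this cannot be done in an exactly natural and functorial way. Foth and Uribe \cite{FU} showed that the standard connection on the bundle of quantum spaces does not even become flat when the level $k$ tends to infinity. Charles \cite{Ch} proved that with the metaplectic correction, natural and functorial identifications exist up to a remainder $O(k^{-1})$.

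We determine all the remainders for which such identifications exist. We begin with a precise formulation of the problem and what is known about it.

\subsection{Identifications of the quantum spaces}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n\geq 2$ and $G$ its group of Hamiltonian diffeomorphisms. Suppose we are given a prequantization bundle $L$, a compatible positive integrable complex structure $j$ and a half-form bundle $\delta$. Let $\Quant_k(j)$ be the space of holomorphic sections of $L^k\otimes\delta$. Its dimension is $O(k^n)$. Transporting $\delta$, we obtain a space $\Quant_k(j_a)$ for every $j_a$ in the orbit $\Orb$ of $j$ under $G$. Each $\phi\in G$ induces unitary maps $\phi_*:\Quant_k(j_a)\to\Quant_k(\phi_*j_a)$, defined up to a phase. Equalities between unitary maps will always be understood up to a phase, and remainders in the operator norm.

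Let $(\ep_k)$ be a sequence of positive numbers. A \emph{system of identifications with remainder $(\ep_k)$} is a family of unitary maps $U_k(j_a,j_b):\Quant_k(j_a)\to\Quant_k(j_b)$, with $j_a,j_b\in\Orb$, satisfying:
\begin{itemize}
\item (functoriality) $U_k(j_b,j_c)\,U_k(j_a,j_b)=U_k(j_a,j_c)+O(\ep_k)$;
\item (naturality) $\phi_*\,U_k(j_a,j_b)=U_k(\phi_*j_a,\phi_*j_b)\,\phi_*+O(\ep_k)$;
\item (continuity) on some neighborhood of the identity of $G$, there are continuous maps $V_k$ to $\PU(\Quant_k(j))$ with $V_k(\phi)=U_k(\phi_*j,j)\,\phi_*+O(\ep_k)$.
\end{itemize}
No uniformity in $j_a,j_b,j_c,\phi$ is required. We call the system \emph{semi-classical} if, for every $f\in\Ci(M)$, the map $U_k(j_a,j_b)$ intertwines the Toeplitz operators $T_k^{j_a}(f)$ and $T_k^{j_b}(f)$ up to $o(1)$. We call it \emph{degenerate} if
$$U_k(\phi_*j,j)=\phi_*^{-1}+O(\ep_k),\qquad\forall\,\phi\in G.$$
A degenerate system quantizes every Hamiltonian flow by the identity. Such systems exist for trivial reasons when $G$ acts freely on $\Orb$, as noted in \cite{GM}.

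Theorems 1.1 and 1.2 of \cite{Ch} provide a semi-classical system with $\ep_k=k^{-1}$, and an invariant connection with curvature $O(k^{-1})$. The curvature and parallel transport of the $L^2$-connection were studied in greater generality by Ma and Zhang \cite{MZ} and Ioos \cite{Io}. Charles and Polterovich \cite{CP} isolated the underlying property. They call \emph{fine quantization} a sequence of unital linear maps $Q_k$ from $\Ci(M,\R)$ to the Hermitian operators on spaces of dimension $(k/2\pi)^n\operatorname{Vol}(M)+O(k^{n-1})$, such that $\|Q_k(f)\|=\max|f|+O(k^{-1})$ and
\begin{equation}\label{eq:fine}
[Q_k(f),Q_k(g)]=\tfrac{\hbar_k}{i}\,Q_k(\{f,g\})+O(k^{-3}),\qquad k\hbar_k\to1.
\end{equation}
They construct one on every quantizable $M$ whose first Chern class is even on the kernel of $[\omega]$, and deduce asymptotic representations of the universal cover of $G$, again with remainder $O(k^{-1})$.

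As far as we know, optimality was known only for these particular K\"ahler constructions, where the next term is read off a star-product \cite[Section 8.3]{Ch}. Whether \eqref{eq:fine} can be improved to $O(k^{-4})$ for an abstract quantization is left open in \cite[Section 1.2]{CP}. The rigidity results of Ioos, Kazhdan and Polterovich \cite{IKP} for quantizations of the sphere and the torus assume an expansion of the operator product and do not address this question.

\subsection{Main results}

\begin{theo}\label{theo:1}
A semi-classical system of identifications with remainder $(\ep_k)$ exists if and only if $\liminf k\ep_k>0$.

More precisely, if $k\ep_k\to0$, then every system with remainder $(\ep_k)$ is degenerate. If moreover $j$ is preserved by a nontrivial element of $G$, there is no such system at all.
\end{theo}

The existence part is due to Charles, and the rest is new. The identifications are not assumed to be Fourier integral operators, or to be differentiable in the complex structures. The counterpart for connections is the following. Let $\xi_f\in T_j\Orb$ be the infinitesimal action of $f$, and $\exp f\in G$ the time-one map of its flow.

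\begin{theo}\label{theo:2}
Consider any invariant Hermitian connections on the bundles $\Quant_k\to\Orb$, with curvatures $R_k$. Assume that $R_k(\xi_f,\xi_g)=o(k^{-1})$ modulo scalars, for all $f,g$. Then parallel transport along the curve $(\exp tf)_*j$, $t\in[0,1]$, equals $(\exp f)_*+o(k^{-1})$. In particular, it does not intertwine the Toeplitz operators up to $o(1)$, unless $\exp f$ is the identity.
\end{theo}

The only property of the quantum spaces which forces degeneracy is their dimension. In the next statements, $M$ is any closed connected symplectic manifold of dimension $2n$. Denote by $\|f\|_r$ the Sobolev norm of order $r$. An \emph{$\ep$-representation of order $r$} on a finite dimensional Hilbert space $H$ is a continuous linear map $\rho$ from $\Ci(M,\R)$ to the Hermitian operators of $H$, such that $\rho(1)=0$ and
\begin{equation}\label{eq:defect}
\bigl\|\,i[\rho(f),\rho(g)]-\rho(\{f,g\})\bigr\|\leq\ep\,\|f\|_r\|g\|_r .
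\end{equation}
The condition $\rho(1)=0$ is only a normalization, obtained by subtracting from each function its mean.

\begin{theo}\label{theo:3}
For every $r$, there exist $s$ and $c,C>0$ with the following property. If $\rho$ is an $\ep$-representation of order $r$ on $H$ and $\ep^n\dim H\leq c$, then
$$\|\rho(f)\|\leq C\ep\,\|f\|_s,\qquad\forall\,f\in\Ci(M,\R).$$
\end{theo}

The exponent $n$ is sharp. Indeed, by the Banach--Steinhaus theorem, the fine quantizations of \cite{CP} give $O(k^{-1})$-representations $\hbar_k^{-1}Q_k$ of a fixed order, in dimension $O(k^n)$, whose norms tend to infinity. Theorem \ref{theo:3} has an analogue for the group $G$, theorem \ref{theo:group} below. It also answers the question of \cite{CP}, for maps $Q_k$ which are continuous on $\Ci(M)$.

\begin{cor}\label{cor:CP}
Let $Q_k$ be continuous linear maps from $\Ci(M,\R)$ to the Hermitian operators on spaces of dimension $O(k^n)$. If \eqref{eq:fine} holds for all $f,g$ with $o(k^{-3})$ in place of $O(k^{-3})$, then $Q_k(f)=o(k^{-2})$ for every $f$ of zero mean. In particular, $(Q_k)$ is not a fine quantization.
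\end{cor}

Here is the idea of the proof of theorem \ref{theo:3}. Suppose that $\rho$ describes a single particle, in the sense that $\rho(f)\rho(g)$ is small when $f$ and $g$ have disjoint supports. Then invariance determines the symmetrized traces of products of the $\rho(f)$, and positivity forces the commutators to be too small for \eqref{eq:defect}. A general $\rho$ may describe many particles of different masses, as a tensor product of quantizations does. We bound their number by means of the dimension and isolate a lightest one. The argument is by contradiction and gives no value for $c$.

Section \ref{sec:prel} fixes the notation. In section \ref{sec:group} we state a theorem which passes from $G$ to its Lie algebra, and deduce the other results from it and theorem \ref{theo:3}. It is proved in section \ref{sec:lin}. Sections \ref{sec:tools} and \ref{sec:proof}, which are independent of sections \ref{sec:group} and \ref{sec:lin}, contain the proof of theorem \ref{theo:3}.

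\section{Preliminaries}\label{sec:prel}

Fix a metric compatible with $\omega$ and set $\|f\|_r=\|(1+\Delta)^{r/2}f\|_{L^2}$. Orders are integers, and we may always assume $r>n$. The Hamiltonian vector field of $f$ is $X_f=\{f,\cdot\}$. Given a norm $\|\cdot\|_\bullet$ on $\Ci(M)$, let $|\phi|_\bullet$ be the infimum of $\int_0^1\|f_t\|_\bullet\,dt$ over the Hamiltonians generating $\phi\in G$. This length is subadditive and invariant under inversion. The sets $\{|\phi|_r<\varrho\}$ form a basis of neighborhoods of the identity in the Fr\'echet Lie group $G$.

For a connected open set $U$, let $\g(U)$ be the space of real functions of $\Ci_c(U)$ with zero mean. By the Poincar\'e lemma with compact supports, it is spanned by the derivatives $\{a,y\}$, where $a$ is supported in a small Darboux ball $B\subset U$ and $y$ is a coordinate of $B$. Let $b\in\Ci_c(B)$ be radial and equal to $1$ near the support of $a$. Then $\{a,y\}=\{a-a',by\}$, where $a'\in\Ci_c(U\setminus\operatorname{supp}b)$ has the same mean as $a$. So $\g(U)$ is spanned by brackets of its elements. We call $h\in\g(U)$ \emph{odd} if $h\circ\exp g=-h$ for some $g\in\Ci_c(U)$. The function $by$ is odd.

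We write $\one(A\leq t)$, etc., for the spectral projectors of a Hermitian matrix $A$. If $F$ is smooth and $F'$ has compact support, Fourier inversion gives
\begin{equation}\label{eq:calc}
\begin{split}
\|[X,F(A)]\|&\leq C_F\|[X,A]\|,\\
\|[X,[X,F(A)]]\|&\leq C_F\bigl(\|[X,[X,A]]\|+\|[X,A]\|^2\bigr).
\end{split}
\end{equation}
If $P\leq\one(A\leq t)$ and $P'\leq\one(A\geq t')$ are spectral projectors of $A$, with $t<t'$, then $P'XP=\int_0^\infty e^{-uA}P'[A,X]Pe^{uA}du$. Hence
\begin{equation}\label{eq:syl}
\|P'XP\|\leq(t'-t)^{-1}\|P'[A,X]P\|.
\end{equation}

\begin{lemma}\label{lem:count}
Let $X_1,\dots,X_N$ be Hermitian matrices of size $d$. The set of $b\in\R^N$ for which some unit vector $v$ satisfies $\sum_i\|\one(|X_i-b_i|>\Lambda)v\|\leq\frac12$ has measure at most $4d(2\Lambda)^N$.
\end{lemma}

\begin{proof}
Let $E(b)$ be the ordered product of the projectors $\one(|X_i-b_i|\leq\Lambda)$. For $b$ in the set, a telescopic sum gives $\|E(b)v-v\|\leq\frac12$, so $\|E(b)\|_{\HS}^2\geq\frac14$. Integrating one variable at a time, we find $\int\|E(b)\|_{\HS}^2\,db=d(2\Lambda)^N$.
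\end{proof}

\section{Almost representations of the Hamiltonian group}\label{sec:group}

We endow $\PU(H)$ with the bi-invariant distance $\dist(X,Y)=\min_t\|X-e^{it}Y\|$. For a map $V$ from a subset of $G$ to $\PU(H)$, set
$$D_V(\phi,\psi)=\dist\bigl(V(\phi\psi),V(\phi)V(\psi)\bigr).$$

\begin{theo}\label{theo:lin}
Given $r$ and $0<\varrho\leq1$, there exist $\ep_0,C>0$, independent of the finite dimensional space $H$, with the following property. Let $V:\{|\phi|_r<\varrho\}\to\PU(H)$ be continuous at the identity, and assume $D_V(\phi,\psi)\leq\ep$ whenever $|\phi|_r+|\psi|_r<\varrho$, with $0<\ep\leq\ep_0$. Then there is a $C\ep$-representation $\rho$ of order $r'=r+4n+6$ on $H$ such that
$$\dist\bigl(V(\exp f),e^{-i\rho(f)}\bigr)\leq C\ep\qquad\text{if }\|f\|_{r'}<\varrho/8.$$
\end{theo}

We prove this in section \ref{sec:lin}. Combined with theorem \ref{theo:3}, it gives the following.

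\begin{theo}\label{theo:group}
Let $V_k:G\to\PU(H_k)$ be continuous on a neighborhood of the identity independent of $k$. Assume that $D_{V_k}(\phi,\psi)=O(\ep_k)$ for each $\phi,\psi\in G$, and that $\ep_k^n\dim H_k\to0$. Then $V_k(\phi)=1+O(\ep_k)$ for each $\phi\in G$.
\end{theo}

\begin{proof}
By Baire's theorem, there are $\phi_0,\psi_0$ close to the identity and a constant $C$ such that $D_{V_k}(\phi_0\alpha,\beta\psi_0)\leq C\ep_k$ for all $k$ and all $\alpha,\beta$ in a neighborhood of the identity. Set
$$W_k(\alpha)=V_k(\phi_0)^{-1}V_k(\phi_0\alpha),\qquad W'_k(\beta)=V_k(\beta\psi_0)V_k(\psi_0)^{-1}.$$
Splitting $V_k(\phi_0\alpha\beta\psi_0)$ in two ways, we get $W_k(\alpha)W'_k(\beta)=W_k(\alpha\beta)+O(\ep_k)$ uniformly near the identity. For $\alpha=1$ this says $W'_k=W_k+O(\ep_k)$. So $D_{W_k}=O(\ep_k)$ uniformly near the identity.

By theorems \ref{theo:lin} and \ref{theo:3}, $W_k(\exp f)=1+O(\ep_k)$ for all small $f$. Furthermore $W_k(\alpha)=V_k(\alpha)+O(\ep_k)$ for each $\alpha$. So the normal subgroup of those $\phi$ with $V_k(\phi)=1+O(\ep_k)$ is nontrivial. It is all of $G$, because $G$ is simple by Banyaga's theorem \cite{Ba}.
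\end{proof}

\begin{proof}[Proof of theorem \ref{theo:1}]
The operators of \cite[Theorem 1.1]{Ch} are unitary for large $k$, and we replace the remaining ones by arbitrary unitary maps. They are functorial and natural modulo $O(k^{-1})$ and they intertwine the Toeplitz operators \cite[Section 5.2]{Ch}. By \cite[Theorem 1.2]{Ch}, they agree modulo $O(k^{-1})$ with parallel transport. Transport along the curves $(\phi_t)_*j$, with $\phi_t$ a ray in a chart of $G$, gives the continuous maps $V_k$. This proves existence when $\liminf k\ep_k>0$.

Consider now any system, with $k\ep_k\to0$. Extend $V_k$ to the rest of $G$ by the formula $U_k(\phi_*j,j)\phi_*$. By naturality and functoriality,
$$V_k(\phi)V_k(\psi)=U_k(\phi_*j,j)\,U_k(\phi_*\psi_*j,\phi_*j)\,\phi_*\psi_*+O(\ep_k)=V_k(\phi\psi)+O(\ep_k).$$
By theorem \ref{theo:group}, the system is degenerate. Hence $U_k(\phi_*j,j)$ conjugates $T_k^{\phi_*j}(f)$ to $T_k^j(f\circ\phi)+o(1)$. Since $\|T_k^j(g)\|\to\max|g|$ for every $g$ (cf. \cite{BMS}, \cite[Section 2]{CP}), the system is not semi-classical. If $\phi\neq1$ preserves $j$, the same formula contradicts $U_k(j,j)=1+O(\ep_k)$, which follows from functoriality. When only $\liminf k\ep_k=0$, we argue along a subsequence.
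\end{proof}

\begin{proof}[Proof of corollary \ref{cor:CP} and theorem \ref{theo:2}]
For the corollary, let $\rho_k=\hbar_k^{-1}Q_k$ on functions of zero mean and $\rho_k(1)=0$. The continuous bilinear maps
$$k\bigl(i[\rho_k(f),\rho_k(g)]-\rho_k(\{f,g\})\bigr)$$
tend to $0$ pointwise. By the Banach--Steinhaus theorem, they are uniformly bounded in some norm $\|\cdot\|_{r-1}$. By Rellich's theorem, they tend to $0$ uniformly on the unit ball of $\|\cdot\|_r$. So $\rho_k$ is an $o(k^{-1})$-representation of order $r$, and theorem \ref{theo:3} gives $\rho_k(f)=o(k^{-1})$.

For theorem \ref{theo:2}, consider the moment of $f$ at $j$, that is, the difference between the infinitesimal action of $f$ and the covariant derivative along $\xi_f$. It is skew-Hermitian, and its failure to preserve brackets is $R_k(\xi_f,\xi_g)$, cf. \cite[Section 8.4]{Ch}. By the same argument, its traceless part is $o(k^{-1})$. Parallel transport along the orbit of $\exp tf$ differs from $(\exp f)_*$ by the exponential of the moment, and the result follows.
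\end{proof}

\section{Proof of theorem \ref{theo:lin}}\label{sec:lin}

We regularize $V$ by averaging, as Grove, Karcher and Ruh \cite{GKR} and Kazhdan \cite{Ka} did for compact and amenable groups. In place of a Haar measure we build a mean on $G$ which is almost invariant under smooth translations. It is analogous to Shavgulidze's measures on diffeomorphism groups \cite{Sh}.

\subsection{Centers of mass}

An element $X$ of $\PU(H)$ near $1$ has a small traceless logarithm, whose norm is comparable to $\dist(X,1)$. Let $\E$ be a probability measure, or a limit of such, and $X$ a $\PU(H)$-valued function whose range has small diameter $\osc X$. For $x$ near this range, the Campbell--Hausdorff formula shows that $\xi\mapsto\xi+\E\log(e^{-\xi}x^{-1}X)$ is a contraction of a small ball. So there is a unique $\overline X$ near the range with $\E\log(\overline X^{-1}X)=0$, and
\begin{equation}\label{eq:cm}
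\dist(\overline X,x)\leq C\,\|\E\log(x^{-1}X)\|.
\end{equation}
The center of $X^{-1}$ is $\overline X^{-1}$. Applying \eqref{eq:cm} to $XY$ and $x=\overline X\,\overline Y$, we get
\begin{equation}\label{eq:prod}
\dist(\overline{XY},\overline X\,\overline Y)\leq C\osc X\,\osc Y .
\end{equation}
None of these constants depends on $H$.

Since $V$ is continuous at the identity, there are $r_0\geq r$ and $0<\tau<\varrho/20$ such that $\dist(V(\phi),1)\leq2\ep$ when $|\phi|_{r_0}\leq\tau$. From now on ``Lipschitz'' refers to the distance $|\phi\psi^{-1}|_{r_0}$. Only the finiteness of Lipschitz constants will matter.

Choose a finite $\ep$-net $(x_i)$ of $\PU(H)$. Let $Z_i$ be the set of $\phi$ with $|\phi|_r<\varrho/2$ and $\dist(V(\phi),x_i)\leq\ep$. For $|\phi|_r<\varrho/2$, the center of mass of the $x_i$, with weights proportional to $(\tau-\dist(\phi,Z_i))_+$, is Lipschitz in $\phi$ and lies within $C\ep$ of $V(\phi)$. So after replacing $\ep$ by $C\ep$, we may assume that $V$ is Lipschitz on $\{|\phi|_r<\varrho/2\}$ and that $V(1)=1$.

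\subsection{An almost invariant mean}

Let $r_1=r_0+n+2$ and $r_1'=r_1+4n+6$. For a small parameter $\vartheta>0$, put
$$\|f\|_*=\|f\|_r+\vartheta^2\|f\|_{r_1},\qquad\|f\|_{**}=\|f\|_{r'}+\vartheta\|f\|_{r_1'},\qquad B_t=\{|\phi|_*<t\}.$$
The elements of $B_1$ are bounded in $C^{r_0}$, so multiplication and inversion are Lipschitz on $B_1$.

\begin{lemma}\label{lem:mean}
Let $\vartheta$ be small enough and $0<\alpha\leq\frac12$. There are random elements $\Psi_J$ of $B_{\alpha/2}$ such that $\E F:=\lim_J\E\,F(\Psi_J)$ exists for every Lipschitz matrix-valued function $F$. If $F$ is Lipschitz on $B_t$ and $|\phi|_*+2\alpha\leq t\leq1$, then
$$\|\E F(\phi\,\cdot)-\E F\|\leq C\alpha^{-1}|\phi|_{**}\sup\|F\|,$$
where $C$ depends only on $M$ and $r$.
\end{lemma}

\begin{proof}
Let $\Lambda_j=j!$ and $\Pi_j=\one(1+\Delta\leq\Lambda_j^2)$. The rank of $\Pi_j$ is $O(\Lambda_j^{2n})$. For $j\geq1$, let $u_j$ be independent random elements of the range of $\Pi_j$, whose coordinates in an orthonormal basis are independent and uniform in $[-\alpha_j,\alpha_j]$, with
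$$\alpha_j=c\,\alpha\,\Lambda_j^{-2n-4}\bigl(\Lambda_j^r+\vartheta^2\Lambda_j^{r_1}\bigr)^{-1}.$$
If $c=c(M)$ is small, then $\sum\|u_j\|_*<\alpha/2$. By the Sobolev embedding, $\|u_j\|_{C^i}\leq C_i\Lambda_j^{i-3}$ for all $i$. Set $\Psi_J=\exp u_1\cdots\exp u_J$. The limit $\E F$ exists because $\sum_j\sup\|u_j\|_{r_0}<\infty$.

Given $f$, define $f_1=f$, $v_j=\Pi_jf_j$ and
\begin{align*}
f_{j+1}&=f_j\circ\exp u_j-\int_0^1v_j\circ\exp(\sigma u_j)\,d\sigma\\
&=(f_j-v_j)\circ\exp u_j+\int_0^1\sigma\,\{u_j,v_j\}\circ\exp(\sigma u_j)\,d\sigma .
\end{align*}
The first line says that $\exp(hf_j)\exp u_j=\exp(u_j+hv_j)\exp(hf_{j+1})$ to first order in $h$. Therefore, to first order,
\begin{equation}\label{eq:shift}
\exp(hf)\,\Psi_J(u)=\Psi_J(u+hv)\exp(hf_{J+1}).
\end{equation}

Fix an integer $\ell$ and let $N_j=\|(1+\Lambda_{j-1}^{-2}(1+\Delta))^{\ell/2}f_j\|_0$. After dilating lengths by $\Lambda_j$, the field $X_{u_j}$ is $O(\Lambda_j^{-1})$ with all its derivatives. So composition with its flow is uniformly bounded for the norm defining $N_{j+1}$. The second expression for $f_{j+1}$ then gives $N_{j+1}\leq C_\ell(j^{-\ell}+\Lambda_j^{-1})N_j$, hence
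$$\|f_j\|_0\leq N_j\leq C'_\ell\,\Lambda_j^{1-\ell}\|f\|_\ell .$$
With $\ell=r_0+2$ we find $\|f_{J+1}\|_{r_0}=o(1)\|f\|_{r_0+2}$ as $J\to\infty$.

Now $v_j$ depends only on $u_1,\dots,u_{j-1}$. Removing the shifts $hv_J,hv_{J-1},\dots$ one after the other, we bound the total variation distance between the laws of $u+hv$ and $u$ by
$$C|h|\sum_j\Lambda_j^{2n}\alpha_j^{-1}\sup\|f_j\|_0\leq\frac{|h|}{\alpha}\bigl(C_r\|f\|_{r'}+C_{r_1}\vartheta^2\|f\|_{r_1'}\bigr)\leq\frac{C|h|}{\alpha}\|f\|_{**}$$
for small $\vartheta$. By \eqref{eq:shift}, for any Lipschitz $F$,
$$\limsup_{h\to0}\frac{\|\E F(\exp(hf)\Psi_J)-\E F(\Psi_J)\|}{|h|}\leq\frac C\alpha\|f\|_{**}\sup\|F\|+o(1)\operatorname{Lip}(F)\|f\|_{r_0+2}.$$
If $|\phi|_{**}\geq\alpha$, the lemma is trivial. Otherwise let $\phi_\sigma$ be an isotopy from $1$ to $\phi$ of almost minimal length. Apply the last estimate to the functions $F(\phi\phi_\sigma^{-1}\cdot)$, integrate in $\sigma$, and let $J\to\infty$.
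\end{proof}

By \eqref{eq:cm}, the centers of mass for this mean satisfy
\begin{equation}\label{eq:transl}
\dist\bigl(\overline{X(\phi\,\cdot)},\overline X\bigr)\leq C\alpha^{-1}|\phi|_{**}\osc X .
\end{equation}

\subsection{Regularization}

Call $W:B_t\to\PU(H)$ \emph{$a$-admissible} if it is Lipschitz, $W(1)=1$, $\dist(W,V)\leq C_0\ep$, and $D_W(\phi_1,\phi_2)\leq a|\phi_1|_{**}$ whenever $|\phi_1|_*+|\phi_2|_*<t$. The constant $C_0$ is chosen below. The map $V$ is $a_0$-admissible on $B_{\varrho/2}$ for some finite $a_0$.

Given such a $W$, let $X_\phi(\psi)=W(\phi\psi)W(\psi)^{-1}$ and $W_1(\phi)=\overline{X_\phi}$, for $\phi\in B_{t-2\alpha}$. We have $\osc X_\phi\leq C\min(\ep,a|\phi|_{**})$ and $X_{\phi_1\phi_2}(\psi)=X_{\phi_1}(\phi_2\psi)X_{\phi_2}(\psi)$. By \eqref{eq:prod} and \eqref{eq:transl},
\begin{equation}\label{eq:W1}
D_{W_1}(\phi_1,\phi_2)\leq C\min(\ep,a|\phi_1|_{**})\,(a+\alpha^{-1})\,|\phi_2|_{**}.
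\end{equation}
To iterate, we must keep the new map from drifting away from $V$. Let $Y=VW^{-1}$ be the pointwise quotient, and set
$$\beta(\phi)=\overline{Y(\phi\,\cdot)},\qquad W_2(\phi)=\beta(\phi)W_1(\phi)\beta(1)^{-1},\qquad W_3(\phi)=W_2(\phi^{-1})^{-1}.$$
These maps are Lipschitz by \eqref{eq:cm}. Since $V(\phi\psi)V(\psi)^{-1}=Y(\phi\psi)X_\phi(\psi)Y(\psi)^{-1}$, it follows from \eqref{eq:prod} that $W_2$ and $W_3$ lie within $C_1\ep+C_1(C_0+1)^2\ep^2$ of $V$, with $C_1$ independent of $C_0$. This is at most $C_0\ep$ if $C_0=2C_1$ and $\ep_0$ is small. By \eqref{eq:transl}, $D_{W_2}\leq D_{W_1}+C\ep\alpha^{-1}|\phi_2|_{**}$. Finally $D_{W_3}(\phi_1,\phi_2)=D_{W_2}(\phi_2^{-1},\phi_1^{-1})$. So $W_3$ is $C\ep(a+\alpha^{-1})$-admissible on $B_{t-2\alpha}$.

Starting from $V$, we perform this operation $I$ times, with $\alpha=2^{i-I}\varrho/16$ at the $i$-th step. The result is $a$-admissible on $B_{\varrho/4}$ with
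$$a=(C\ep)^Ia_0+16\varrho^{-1}\sum_{l\geq0}2^l(C\ep)^{l+1}.$$
For $I$ large, $a\leq C'\ep$. One more use of \eqref{eq:W1}, with $\alpha=\varrho/16$, gives a Lipschitz map $W$ on $B_{\varrho/8}$ such that
\begin{equation}\label{eq:bil}
W(1)=1,\qquad\dist(W,V)\leq C\ep,\qquad D_W(\phi_1,\phi_2)\leq C\ep\,|\phi_1|_{**}|\phi_2|_{**}.
\end{equation}

\subsection{Differentiation}

The Lipschitz function $\gamma(t)=\log W(\exp tf)$ satisfies $\gamma(t+t')=\gamma(t)+\gamma(t')+O(|tt'|)$. Hence $\gamma(t)=-it\rho_\vartheta(f)+O(t^2)$ for some traceless Hermitian $\rho_\vartheta(f)$. Since $W$ is Lipschitz and $\exp tf\exp tg=\exp t(f+g)$ to first order, $\rho_\vartheta$ is linear and continuous. It vanishes on constants.

Up to an element of length $O(t^3)$, we have
$$\exp tf\,\exp tg=\exp(-t^2\{f,g\})\exp tg\,\exp tf .$$
Apply $W$, use \eqref{eq:bil} and divide by $t^2$. We obtain
$$\|i[\rho_\vartheta(f),\rho_\vartheta(g)]-\rho_\vartheta(\{f,g\})\|\leq C\ep\|f\|_{**}\|g\|_{**}.$$
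Summing \eqref{eq:bil} along finer and finer subdivisions of the path $\exp tf$, we also get
$$\dist\bigl(V(\exp f),e^{-i\rho_\vartheta(f)}\bigr)\leq C\ep\qquad\text{if }\|f\|_{**}<\varrho/8.$$
If $\|f\|_{r_1'}\leq\tau$, then $e^{-it\rho_\vartheta(f)}$ stays within $C\ep$ of $1$ for $t\in[0,1]$, and so $\|\rho_\vartheta(f)\|\leq1$. This bound does not depend on $\vartheta$. Any pointwise cluster point $\rho$ of $\rho_\vartheta$ as $\vartheta\to0$ has the required properties.\qed

\section{Preliminaries for the proof of theorem \ref{theo:3}}\label{sec:tools}

\subsection{The norm of an almost representation}

Let $\rho$ be an $\ep$-representation of order $r$, extended linearly to complex functions. Differentiating $e^{-it\rho(g)}\rho(f\circ\exp tg)e^{it\rho(g)}$, we get the usual Egorov estimate
\begin{equation}\label{eq:egorov}
\|e^{i\rho(g)}\rho(f)e^{-i\rho(g)}-\rho(f\circ\exp g)\|\leq C_g\,\ep\|f\|_r,
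\end{equation}
where $C_g$ is bounded on bounded subsets of $\Ci(M,\R)$. So $\|\rho(\cdot)\|$ is an almost invariant seminorm. The next lemma is in the spirit of the work of Buhovsky and Ostrover \cite{BO} on invariant norms.

\begin{lemma}\label{lem:norm}
There exist $s\geq r$, a constant $C$ and a finite set $\mathcal F\subset\g(M)$, depending only on $M$ and $r$, such that
$$K:=\sup_{f\neq0}\frac{\|\rho(f)\|}{\|f\|_s}\leq C\Bigl(\ep+\max_{h\in\mathcal F}\|\rho(h)\|\Bigr).$$
\end{lemma}

\begin{proof}
The matrix-valued distribution $\rho$ lies in some Sobolev space $H^{-t}$. If $t\geq r$, then by \eqref{eq:defect} so do its derivatives along all Hamiltonian fields, and $\rho\in H^{1-t}$. Hence $K$ is finite for any $s\geq r$.

Any covector is divided by $3$ under a suitable $\exp g$, with $g$ quadratic near its base point. By compactness, there are $\phi_l=\exp g_l$ and pseudodifferential operators $A_l$ of order $0$, for $1\leq l\leq l_0$, with the following properties. The sum of the $A_l$ is the identity, their principal symbols $a_l$ take values in $[0,1]$, and $|\phi_l^*\xi|\leq|\xi|/2$ on the support of $a_l$. The quadratic form $\|(A_lf)\circ\phi_l\|_s^2$ has principal symbol $a_l^2|\phi_l^*\xi|^{2s}\leq4^{-s}|\xi|^{2s}$. By G\aa rding's inequality,
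$$\|(A_lf)\circ\phi_l\|_s\leq2^{1-s}\|f\|_s+C_s\|f\|_{s-1}.$$
Choose $s\geq r$ with $2^{1-s}l_0\leq\frac14$. If $f$ is orthogonal to sufficiently many of the first eigenfunctions of $\Delta$, then \eqref{eq:egorov} gives $\|\rho(f)\|\leq(\frac12K+C\ep)\|f\|_s$. We take for $\mathcal F$ the nonconstant ones among these eigenfunctions.
\end{proof}

\emph{From now on we assume that theorem \ref{theo:3} fails for this $s$.} So there is a sequence of $\ep_k$-representations $\rho_k$ of order $r$, with dimensions $d_k$ and norms $K_k$, such that
\begin{equation}\label{eq:hyp}
d\,\ep^n\to0,\qquad K/\ep\to\infty .
\end{equation}
Here and below the index $k$ is omitted, and limits are taken along a fixed free ultrafilter. We write $x\lesssim y$ or $x=O(y)$ if $\|x_k\|\leq Cy_k$ on a set of the ultrafilter. Functions on $M$ and open sets are independent of $k$ unless a dependence is displayed, and $C$ may depend on them.

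Fix a smooth even function $\chi:\R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$.

\begin{defin}
Pairwise disjoint connected open sets $U_1,\dots,U_N$ are \emph{occupied at levels} $\tau_1,\dots,\tau_N$ if there exist $h_i\in\g(U_i)$ and a sequence of unit vectors $v$ such that $\one(|\rho(h_i)|<\tau_i)\,v\to0$ for every $i$.
\end{defin}

The levels are positive sequences. They may be lowered, or multiplied by constants.

Consider finitely many bounded sequences of Hermitian matrices whose commutators tend to $0$. They generate a commutative subalgebra of the $C^*$-ultraproduct. So they have an asymptotic joint unit eigenvector, whose eigenvalues add up to the limit of the lowest eigenvalue of their sum. We apply this to the matrices $\chi(\rho(h_i)/\tau_i)$. If the $U_i$ are \emph{not} occupied at some levels $\tau_i\gtrsim\ep^{1/4}$, we find
\begin{equation}\label{eq:unocc}
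\textstyle\sum_i\chi(\rho(h_i)/\tau_i)\geq1-o(1),\qquad\forall\,h_i\in\g(U_i).
\end{equation}
Otherwise all the eigenvalues in question would be less than $1$, and the functions $2h_i$ would satisfy the definition.

\subsection{A lower bound for the dimension}

The next lemma is a quantitative form of the fact that nontrivial coadjoint orbits have dimension at least $2n$. Compare Atkin's study \cite{At} of the Poisson algebra. Let $\mathcal D$ be the algebra of differential operators on $\R^{2n}$ with real polynomial coefficients.

\begin{lemma}\label{lem:alg}
Let $\partial\in\mathcal D$ be a coordinate derivative. There is an integer $L_0=L_0(n)$ with the following property. For any pointwise bounded sequence of linear forms $\nu:\mathcal D\to\R$, there are polynomials $P_1,\dots,P_{2n}$ and $D_1,\dots,D_{2n}\in\mathcal D$ such that $|\det\nu(X_{P_a}D_b)|\gtrsim|\nu(\partial)|^{L_0}$.
\end{lemma}

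\begin{proof}
Regard these determinants as elements of the symmetric algebra of the vector space $\mathcal D$. It suffices to show that a power of $\partial$ lies in the ideal they generate, that is, that $\partial$ lies in every prime ideal containing them. Such a prime ideal gives a field $\mathbb F\supset\R$ and a linear map $\nu:\mathcal D\otimes\mathbb F\to\mathbb F$ for which all the determinants vanish.

The polynomials $P$ over $\mathbb F$ such that $\nu(X_PD)=0$ for all $D$ form a Lie subalgebra $\mathfrak k$ of codimension less than $2n$, containing the constants. So $\mathfrak k$ contains a nonzero linear form $x$. Let $y$ be a linear form with $\{x,y\}\neq0$. Then $\mathfrak k$ contains a nonconstant polynomial in $y$, and by repeated brackets with $x$, it contains $y$. These $y$ span the linear forms. Taking $D=1$, we get $\nu(\partial)=0$.
\end{proof}

\begin{prop}\label{prop:vol}
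Assume $K\geq1$ and that $N$ sets are occupied at level $\sigma K$, with $0<\sigma\leq1$. Then $d\gtrsim\sigma^{L}K^{nN}$, where $L$ depends only on $n$ and $N$.
\end{prop}

\begin{proof}
Taking $L\geq3nN$, we may assume $\sigma^3K\to\infty$. We first construct a state with small variances. Let $A=\sum\chi(\rho(h_i)/\sigma K)$. Its lowest eigenvalue tends to $0$. For a unit vector $v$, the form $\mu_v(f)=\langle\rho(f)v,v\rangle$ has norm at most $K$ in the dual of the real space $H^{s+2}$. Choose $v$ maximizing $\|\mu_v\|^2-4K^2\langle Av,v\rangle$. Then
\begin{equation}\label{eq:quarter}
\langle Av,v\rangle\leq\tfrac14+o(1).
\end{equation}
Let $\mu=\mu_v$, let $g\in H^{s+2}$ represent $\mu$, and set $Y=2\rho(g)-4K^2A$ and $y=\langle Yv,v\rangle$. Maximality means that
$$\|\mu_{v'}-\mu\|^2\leq\langle(y-Y)v',v'\rangle$$
for all unit vectors $v'$. In particular $Y\leq y$ and $Yv=yv$. Let $u=(\rho(f)-\mu(f))v$, take $v'$ proportional to $v+tu$ and let $t\to0$. This gives
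$$4\|u\|^4\leq\|f\|_{s+2}^2\langle(y-Y)u,u\rangle=\tfrac12\|f\|_{s+2}^2\langle[\rho(f),[\rho(f),Y]]v,v\rangle .$$
By \eqref{eq:defect}, the simple and double commutators of $\rho(f)$ with any $\rho(h)$ are $O(K\|h\|_{s+2})$. By \eqref{eq:calc}, the right-hand side above is then $O(K^2\sigma^{-2})$. So, uniformly for $f$ in bounded subsets of $\Ci(M,\R)$,
\begin{equation}\label{eq:coh}
\|(\rho(f)-\mu(f))v\|\lesssim(K/\sigma)^{1/2}=o(\sigma K).
\end{equation}

It follows that $|\mu(h_i)|\geq\sigma K/3$. Otherwise $\chi(\rho(h_i)/\sigma K)v=v+o(1)$, contrary to \eqref{eq:quarter}. So for each $i$ there is a function $a_i$, supported in a Darboux ball of $U_i$, with $|\mu(\partial a_i)|\gtrsim\sigma K$ for some coordinate derivative $\partial$. Apply lemma \ref{lem:alg} to the forms $D\mapsto\mu(Da_i)/K$ and cut off the polynomials inside the balls. Since the $U_i$ are disjoint, we obtain functions $g_a,f_b$, with $1\leq a,b\leq2nN$, such that
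$$|\det(\mu(\{g_a,f_b\})/K)|\gtrsim\sigma^{NL_0}.$$
For $t$ in the unit ball of $\R^{2nN}$, set $g_t=\sum t_ag_a$ and $F_b(t)=\mu(f_b\circ\exp g_t)/K$. The map $F$ is bounded in $C^2$, and its Jacobian at $0$ is the determinant above. By the inverse function theorem, its image contains a ball of radius $\gtrsim\sigma^{2NL_0}$. By \eqref{eq:egorov} and \eqref{eq:coh},
$$\|(\rho(f_b)-KF_b(t))\,e^{-i\rho(g_t)}v\|\lesssim(K/\sigma)^{1/2}$$
uniformly in $t$. Lemma \ref{lem:count}, with $\Lambda$ a large multiple of $(K/\sigma)^{1/2}$, now gives $(K\sigma^{2NL_0})^{2nN}\lesssim d\,(K/\sigma)^{nN}$.
\end{proof}

By lemma \ref{lem:norm} and \eqref{eq:hyp}, the set $M$ is occupied at level $K$. Hence $K^n\lesssim d$, and
\begin{equation}\label{eq:Keps}
K\ep\to0 .
\end{equation}

\subsection{Windows}

A \emph{window on $U$ of precision $\eta$} is a bounded sequence of matrices $A\geq0$ such that $\|[A,\rho(f)]\|\lesssim\eta\|f\|_r$ uniformly in $f\in\Ci_c(U)$. For example, if $h$ vanishes on $U$, then $\chi(\rho(h)/\tau)$ is a window of precision $\ep/\tau$. We write $P_t=\one(A\leq t)$. By \eqref{eq:syl},
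\begin{equation}\label{eq:band}
\|(1-P_{t'})\rho(f)P_t\|\lesssim\eta\|f\|_r\qquad\text{if }t<t',\ f\in\Ci_c(U).
\end{equation}
Let $B$ be Hermitian with $A+B\geq c-o(1)$, and let $E$ be a projector with $BE=0$. Then
\begin{equation}\label{eq:leak}
\|P_tE\|\lesssim\|[A,B]\|\qquad\text{if }0<t<c.
\end{equation}
Indeed, let $w$ be a smooth function of $A$, equal to $1$ on $[0,t]$ and to $0$ beyond some $t'<c$. From $(A+B)wE=AwE+[B,w]E$ we get $(c-t'-o(1))\|wE\|\lesssim\|[A,B]\|$.

The next lemma says that, seen through a window, $\rho$ is either negligible or polynomially large. Set $\theta=1/(8r)$.

\begin{lemma}\label{lem:gap}
Let $A$ be a window of precision $\eta\leq\ep^{1/2}$ on a connected open set $U$, and let $0<t<1$.
\begin{enumerate}
\item If $h\in\g(U)$, $\tau\geq1$ and $A+\chi(\rho(h)/\tau)\geq1-o(1)$, then $\|\rho(h)P_t\|\lesssim\tau$.
\item If $A+\chi(\ep^\theta\rho(h))\geq1-o(1)$ for every odd $h\in\g(U)$, then $\|\rho(f)P_t\|\lesssim\ep+\eta$ for every $f\in\g(U)$.
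\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:band}, it is enough to bound $p_t(f)=\|P_t\rho(f)P_t\|$ for all $t<1$. In the first case, \eqref{eq:leak} with $E=\one(|\rho(h)|\geq\tau)$ gives $p_t(h)\lesssim\tau+K\eta^2$, which is $O(\tau)$ by \eqref{eq:Keps}.

For the second case, \eqref{eq:defect} and \eqref{eq:band} imply, for $t<t'$ and all $f,g\in\Ci_c(U)$,
\begin{equation}\label{eq:subm}
p_t(\{f,g\})\leq2p_{t'}(f)\,p_{t'}(g)+C\ep\|f\|_r\|g\|_r .
\end{equation}
Let $a,b,y$ be as in section \ref{sec:prel}, let $x$ be a linear function with $\{x,y\}=1$, and let $\lambda=\pm\ep^{-2\theta}$. By the first part, $p_{t'}(bx)\lesssim\ep^{-\theta}$. Since $\{bx,ae^{i\lambda y}\}=(i\lambda a+\{x,a\})e^{i\lambda y}$, we get
$$p_t(ae^{i\lambda y})\lesssim\ep^\theta\bigl(p_{t'}(ae^{i\lambda y})+p_{t'}(\{x,a\}e^{i\lambda y})\bigr)+\ep|\lambda|^r .$$
This holds for every $a$ supported in the ball and all $t<t'<1$. Starting from the bound $K|\lambda|^s$, finitely many iterations give $p_t(ae^{i\lambda y})\lesssim\ep|\lambda|^r$ for every such $a$.

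Now $\{ae^{i\lambda y},be^{-i\lambda y}\}=-i\lambda\{a,y\}$. So \eqref{eq:subm} gives $p_t(\{a,y\})\lesssim\ep|\lambda|^{2r}=\ep^{1/2}$. Thus $p_t(f)\lesssim\ep^{1/2}$ for all $f\in\g(U)$ and $t<1$. As $\g(U)$ is spanned by brackets, a last use of \eqref{eq:subm} gives $p_t(f)\lesssim\ep$.
\end{proof}

Take $A=0$ and $U=M$. The conclusion $\|\rho(f)\|\lesssim\ep$ for all $f$ would contradict lemma \ref{lem:norm} and \eqref{eq:hyp}. So $M$ is occupied at level $\ep^{-\theta}$, and $K\gtrsim\ep^{-\theta}$.

\begin{prop}\label{prop:finite}
If $N$ sets are occupied at level $\ep^{1/4}$, then they are occupied at level $\ep^{-\theta}$, and $N\leq2n/\theta$.
\end{prop}

\begin{proof}
We raise the levels $\tau_i$ one at a time. The matrix $A=\sum_{l\neq i}\chi(\rho(h_l)/\tau_l)$ is a window on $U_i$ of precision $\ep^{3/4}$. The vectors $v$ of the definition satisfy $P_{1/2}v=v+o(1)$, so $\|\rho(h_i)P_{1/2}\|\gtrsim\ep^{1/4}$. Hence the hypothesis of lemma \ref{lem:gap}(2) fails for some odd $h$. As in the proof of \eqref{eq:unocc}, we can replace $\tau_i$ by $\ep^{-\theta}$ and $h_i$ by $h$, after doubling all the functions. In the end all the levels equal $\tau=\ep^{-\theta}$ and all the $h_i$ are odd.

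Let $X_i=\rho(h_i)$ and $\Lambda=\tau^{1/2}$, and let $b$ be any sequence in $[-\tau/4,\tau/4]^N$. The lowest eigenvalue of $\sum\chi(X_i/\tau)$ tends to $0$. We claim that this remains true when the terms are replaced, one after the other, by $B_i=1-\chi((X_i-b_i)/2\Lambda)$. Granting the claim, there are unit vectors $v$ with $\one(|X_i-b_i|>2\Lambda)v\to0$ for all $i$. Since the sequence $b$ is arbitrary, for $k$ in a set of the ultrafilter the whole cube lies in the set of lemma \ref{lem:count}, with $2\Lambda$ for $\Lambda$. So $d\gtrsim\ep^{-N\theta/2}$, and \eqref{eq:hyp} bounds $N$.

Suppose that the claim fails at step $i$, and let $A$ be the sum of the other terms. It is a window on $U_i$ of precision $\ep$, and $A+B_i\geq c$ for some $c>0$. Let $E_-,E_0,E_+$ be the spectral projectors of $X_i$ below, on and above the interval $[b_i-\Lambda,b_i+\Lambda]$. By \eqref{eq:leak}, $\|E_0P_{c/2}\|\lesssim\ep$. By \eqref{eq:syl},
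$$\|E_+\rho(f)E_-\|\lesssim\Lambda^{-1}\bigl(\|E_+\rho(\{h_i,f\})E_-\|+\ep\bigr)$$
for every $f$. Iterating, we get $\|E_+\rho(f)E_-\|\lesssim\ep$.

There are unit vectors $v$ with $Av\to0$ and $\one(|X_i|\leq\tau/2)v\to0$. Apply to $v$ a smooth step function of $X_i/\tau$, then $P_{c/4}$, and normalize. We may thus assume that $v=P_{c/4}v$ and $\one(X_i\leq\tau/2)v\to0$, the case of the opposite sign being symmetric. Choose $g\in\Ci_c(U_i)$ with $h_i\circ\exp g=-h_i$, and set $v_t=e^{-it\rho(g)}v$ for $t\in[0,1]$. By \eqref{eq:syl}, $\|(1-P_{c/2})v_t\|\lesssim\ep$, so $\|E_0v_t\|\lesssim\ep$. Consequently
$$\Bigl|\frac d{dt}\|E_+v_t\|^2\Bigr|\leq2\|E_+\rho(g)E_-\|+2\|\rho(g)\|\,\|E_0v_t\|\lesssim\ep+K\ep\to0$$
uniformly in $t$. But $\|E_+v_0\|\to1$, whereas $\|E_+v_1\|\to0$ by \eqref{eq:egorov}. This contradiction proves the claim.
\end{proof}

\subsection{Local invariant forms}

Let $\Omega$ be an open cube in Darboux coordinates. By a subcube we mean a smaller concentric open cube.

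\begin{lemma}\label{lem:inv}
Let $q\geq2$ be even, and let $T$ be a symmetric $q$-linear form on $\g(\Omega)$ with values in a real vector space $\mathcal E$. Assume that
\begin{itemize}
\item $\sum_iT(f_1,\dots,\{g,f_i\},\dots,f_q)=0$ for every $g\in\g(\Omega)$;
\item $T(f_1,\dots,f_q)=0$ if, for some subcube $\Omega'$, $f_1\in\g(\Omega')$ and $f_2$ vanishes near $\overline{\Omega'}$.
\end{itemize}
Then $T(f_1,\dots,f_q)=c\int f_1\cdots f_q$ for some $c\in\mathcal E$.
\end{lemma}

\begin{proof}
Fix a subcube $\Omega'$ and restrict the first argument to $\varphi\in\g(\Omega')$. The other arguments, and $g$, then matter only through their germs along $\overline{\Omega'}$, and these germs are arbitrary. Let $x,y$ be conjugate coordinates, with $\{x,y\}=1$, and set $\ell(\varphi)=T(\varphi,x,\dots,x)$.

Invariance under linear functions gives $\ell(\partial^\alpha\varphi)=0$ for $|\alpha|=q$. A function of $\Ci_c(\Omega')$ whose moments of degree at most $q$ vanish is a sum of derivatives of order $q+1$ of functions of $\Ci_c(\Omega')$, so $\ell$ vanishes on it. Hence $\ell(\varphi)=\int\varphi P$ for a polynomial $P$ with coefficients in $\mathcal E$.

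If $\{g,x\}=0$, invariance shows that $\{g,P\}$ is constant. Taking $g=z$ and $g=z^2$ for each coordinate $z\neq y$, we get $\{z,P\}=0$. So $P$ depends only on $x$. Taking $g=xy$, we find that $xP'-(q-1)P$ is constant. Thus $\ell(\varphi)=c\int\varphi\,x^{q-1}$.

Subtracting $c\int f_1\cdots f_q$ from $T$, we may assume $\ell=0$. We show by induction on $i$ that $T(\varphi,f_1,\dots,f_i,x,\dots,x)$ vanishes identically. Choose $g$ with $\{g,x\}=f_{i+1}$ near $\overline{\Omega'}$. In the invariance relation for $(\varphi,f_1,\dots,f_i,x,\dots,x)$, the induction hypothesis leaves only $(q-1-i)\,T(\varphi,f_1,\dots,f_{i+1},x,\dots,x)$. This completes the induction. Evaluating on $(h,\dots,h)$, with $h\neq0$ supported near the center, shows that $c$ does not depend on $\Omega'$.
\end{proof}

\section{Proof of theorem \ref{theo:3}}\label{sec:proof}

We keep the sequence \eqref{eq:hyp} and derive a contradiction.

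\subsection{Choice of a window}

Let $N$ be the largest number of sets occupied at level $\ep^{1/4}$. It is at least $1$, and it is finite by proposition \ref{prop:finite}.

If $N=1$, set $U=M$, $A=0$, $m=K$ and $\sigma=1$.

If $N\geq2$, let $a_*$ be the supremum of the $a$ such that some $N$ sets are occupied at level $\ep^{-a}$. By proposition \ref{prop:finite} and \eqref{eq:Keps}, $\theta\leq a_*\leq1$. For $0<a<a_*$ we have $\ep^{-a}\lesssim K\lesssim\ep^{-1}$, so proposition \ref{prop:vol} gives $d\gtrsim\ep^{L(1-a)-anN}$. For $a$ close to $1$ this contradicts \eqref{eq:hyp}. Hence $a_*<1$. Set
$$\zeta=\tfrac1{10}\min(\theta,1-a_*),\qquad m=\ep^{-a_*-\zeta/2},\qquad\sigma=\ep^\zeta .$$
Choose $U_1,\dots,U_N$ occupied at level $\sigma m$. Raise as many of the levels as possible to $m$, while keeping these sets occupied, and let $\tau_i$ and $h_i$ be the resulting levels and functions. By the definition of $a_*$, one level, say $\tau_N$, remains $\sigma m$. Set $U=U_N$ and $A=\sum_{i<N}\chi(\rho(h_i)/\tau_i)$.

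In both cases, put $\ep'=\ep/\sigma$ and $\kappa=m\ep'$. Then $m\gtrsim\ep^{-\theta}$ and $\kappa\to0$. The matrix $A$ is a window on $U$ of precision $\ep'/m$, and
\begin{equation}\label{eq:mass}
\|\rho(f)P_{1/2}\|\lesssim m\quad\forall f\in\g(U),\qquad\|P_{1/4}\rho(h)P_{1/4}\|\gtrsim\sigma m\quad\text{for some }h\in\g(U).
\end{equation}
For $N=1$ this follows from lemma \ref{lem:norm}. For $N\geq2$, the first bound follows from \eqref{eq:unocc} and lemma \ref{lem:gap}(1), because $\tau_N$ cannot be raised. The second follows from $\|\rho(h_N)P_{1/8}\|\gtrsim\sigma m$ and \eqref{eq:band}.

Let $w=\chi(2A)$ and $Z(f)=w\rho(f)w$, for $f\in\g(U)$. Then $\rho(f)w=O(m)$ and $[\rho(f),w]=O(\ep'/m)$. So $Z(f)$ equals both $w^2\rho(f)$ and $\rho(f)w^2$ up to $O(\ep'/m)$, and $Z(f)Z(g)=w^2\rho(f)\rho(g)w^2+O(\ep')$. We deduce
\begin{align}
i[\rho(g),Z(f)]&=Z(\{g,f\})+O(\ep'\|g\|_r),\label{eq:Zeq}\\
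i[Z(f),Z(g)]&=w^2Z(\{f,g\})+O(\ep').\label{eq:Zcom}
\end{align}
The first estimate is uniform in $g\in\Ci_c(U)$, and the second holds for $f,g\in\g(U)$.

\subsection{Locality}

\begin{lemma}\label{lem:loc}
Let $U',U''$ be disjoint connected open subsets of $U$, and let $f\in\g(U')$, $g\in\g(U'')$. Then $\|Z(f)Z(g)\|\lesssim\kappa^{1/2}$.
\end{lemma}

\begin{proof}
Let $\tau=\kappa^{1/4}\geq\ep^{1/4}$. By \eqref{eq:Zeq}, $A'=\chi(Z(f)/\tau)$ is a window on $U''$ of precision $\ep'/\tau\leq\ep^{1/2}$. We claim that it satisfies the hypothesis of lemma \ref{lem:gap}(2).

Otherwise there are $h'\in\g(U'')$ and asymptotic joint unit eigenvectors $v$ with
$$\one(|Z(f)|\leq\tau/2)\,v\to0,\qquad\chi(2\ep^\theta\rho(h'))\,v\to0 .$$
So $v=Z(f)u+o(1)$ with $\|u\|\leq2/\tau$. Since $Z(f)u$ lies in the range of $w$, we have $\langle Av,v\rangle\leq\frac12+o(1)$. Since $v=\rho(f)w^2u+o(1)$, we have $\|\chi(8\rho(f)/\tau)v\|\leq\frac14+o(1)$. Therefore the lowest eigenvalue of
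$$A+\chi(8\rho(f)/\tau)+\chi(2\ep^\theta\rho(h'))$$
is at most $\frac34+o(1)$. By \eqref{eq:unocc}, the $N+1$ sets $U_1,\dots,U_{N-1},U',U''$ are occupied at level $\ep^{1/4}$. This contradicts the choice of $N$ and proves the claim.

Let $E_f=\one(|Z(f)|\geq\tau)$. By lemma \ref{lem:gap}, $\rho(g)E_f=O(\ep'/\tau)$, and hence $Z(g)E_f=O(\ep'/\tau)$. Symmetrically, $Z(f)E_g=O(\ep'/\tau)$. Now
\begin{multline*}
Z(f)Z(g)=Z(f)E_fZ(g)+(1-E_f)Z(f)E_gZ(g)\\+(1-E_f)Z(f)Z(g)(1-E_g),
\end{multline*}
which is $O(m\ep'/\tau+\tau^2)=O(\kappa^{1/2})$.
\end{proof}

\subsection{Computation of the traces}

Set $Q=Z/m$ and $\eta=\kappa^{1/2}m^{-2}$, so that $\eta\lesssim\ep^{2\theta}$. Decomposing the function $h$ of \eqref{eq:mass}, we find a Darboux cube $\Omega\subset U$ and a new function $h\in\g(\Omega)$ with $\|Q(h)\|\gtrsim\sigma$. For $f,g\in\g(\Omega)$, we have $Q(f)=O(1)$ and
\begin{align}
i[\rho(g),Q(f)]&=Q(\{g,f\})+O(\eta),\label{eq:Q1}\\
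i[Q(f),Q(g)]&=m^{-1}w^2Q(\{f,g\})+O(\eta).\label{eq:Q2}
\end{align}
Furthermore $Q(f)Q(g)=O(\eta)$ in the situation of lemma \ref{lem:loc}.

For even $q$, let $S_q=\tr Q(h)^q$ and $c_q=S_q/\int h^q$. Since $S_q\gtrsim\sigma^q$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
S_{q-2i}\leq d^{2i/q}S_q^{1-2i/q}\lesssim(d^{2/q}\sigma^{-2})^i\,S_q,\qquad0\leq2i\leq q.
\end{equation}
For large $q$ we have $\eta\,d^{2/q}\sigma^{-2}\to0$, and in particular $\eta S_{q-2}=o(S_q)$. Let $T_q$ be the symmetrization of the form $\tr Q(f_1)\cdots Q(f_q)$.

\begin{lemma}\label{lem:trace}
For every sufficiently large even $q$ and all $f,f_i\in\g(\Omega)$,
$$\tr Q(f)^q\lesssim S_q,\qquad T_q(f_1,\dots,f_q)=c_q\int f_1\cdots f_q+O(\eta S_{q-2}).$$
\end{lemma}

\begin{proof}
Define $\bar S_0=d$ and $\bar S_q=S_q+\eta\bar S_{q-2}$. By \eqref{eq:holder}, $\bar S_q\lesssim S_q$ for large $q$. So it suffices to prove both estimates for all even $q\geq2$, with $\bar S$ in place of $S$ in the bounds. The second estimate implies the first, and the first is trivial for $q=0$. Assume that the first holds for $q-2$. By H\"older's inequality, a product of $q-2$ factors $Q(f_i)$, of bounded factors and of one factor $O(\eta)$ has trace $O(\eta\bar S_{q-2})$.

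We apply lemma \ref{lem:inv} to $T_q$, taking for $\mathcal E$ the space of real sequences modulo $O(\eta\bar S_{q-2})$. Invariance follows from \eqref{eq:Q1} and $\tr[\rho(g),Q(f_1)\cdots Q(f_q)]=0$.

For the second hypothesis, suppose that $f_1\in\g(\Omega')$ and that $f_i$ vanishes near $\overline{\Omega'}$. It is enough to write $Q(f_1)\cdots Q(f_i)$ as a finite sum of products of the same length, each having two adjacent factors to which lemma \ref{lem:loc} applies. For $i=2$ there is nothing to do, since $\Omega\setminus\overline{\Omega'}$ is connected. For $i>2$, choose a larger subcube $\Omega''$ near whose closure $f_i$ still vanishes. Split $f_2$ into an element of $\g(\Omega\setminus\overline{\Omega'})$ and an element of $\g(\Omega'')$. The first forms a suitable pair with $f_1$. The second is treated by induction on $i$.

Finally, the constant of lemma \ref{lem:inv} is found by evaluating on $(h,\dots,h)$.
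\end{proof}

\subsection{End of the proof}

Choose $f,g\in\g(\Omega)$ with $l=\{f,g\}\neq0$, and $e\in\g(\Omega)$ equal to $1$ near their supports. Let $\hat f,\hat g\in\g(\Omega)$ be obtained from $f^2$ and $g^2$ by subtracting bump functions supported away from the support of $e$. Then $e$ Poisson commutes with $f,g,l,\hat f,\hat g$, and $\{f,\hat f\}=\{g,\hat g\}=0$. Let $p$ be a large fixed integer, and put
$$u=Q(e),\quad X=Q(f),\quad Y=Q(g),\quad D=X^2-uQ(\hat f),\quad D'=Y^2-uQ(\hat g).$$
Write $\langle B\rangle=\tr(u^pBu^p)$, and $\equiv$ for equality modulo $O(\eta S_{2p+2})$. By \eqref{eq:Q2}, the trace of a product of $2p+4$ factors $Q(f_i)$ is unchanged, in the sense of $\equiv$, when we exchange two adjacent factors whose functions Poisson commute. So lemma \ref{lem:trace} gives
$$\langle D^*D\rangle\equiv c_{2p+4}\int e^{2p}(f^2-e\hat f)^2=0 .$$
Likewise $\langle D'^*D'\rangle\equiv0$. By the Cauchy--Schwarz inequality, $\langle D^*D'\rangle\equiv0$.

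Let $I=c_{2p+4}\int f^2g^2$. Each of $\langle X^2uQ(\hat g)\rangle$, $\langle Q(\hat f)uY^2\rangle$ and $\langle Q(\hat f)u^2Q(\hat g)\rangle$ is equivalent to its symmetrization, because all the orderings are related by cyclic permutations and by moving the factors $u$. So each is $\equiv I$. Expanding $\langle D^*D'\rangle$, we obtain $\langle X^2Y^2\rangle\equiv I$. On the other hand, lemma \ref{lem:trace} applied to $(e,\dots,e,f,f,g,g)$ reads
$$\tfrac23\langle X^2Y^2\rangle+\tfrac13\langle XYXY\rangle\equiv I .$$
Therefore
$$\|[X,Y]u^p\|_{\HS}^2\equiv2\langle X^2Y^2\rangle-2\langle XYXY\rangle\equiv0 .$$
By \eqref{eq:Q2}, this means that
\begin{equation}\label{eq:final}
\|w^2Q(l)u^p\|_{\HS}^2\lesssim m^2\bigl(\eta S_{2p+2}+\eta^2S_{2p}\bigr)\lesssim\kappa^{1/2}S_{2p+2}.
\end{equation}
Since $l\neq0$ and $e=1$ on its support, lemma \ref{lem:trace} also gives
\begin{equation}\label{eq:lower}
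\|Q(l)u^p\|_{\HS}^2\asymp S_{2p+2},\qquad\|Q(l)^2u^p\|_{\HS}^2\asymp S_{2p+4}.
\end{equation}

If $N=1$, then $w=1$, and \eqref{eq:final} contradicts \eqref{eq:lower} because $\kappa\to0$.

If $N\geq2$, we have $Q(l)=Rw^2+O(\eta)$, where $R=m^{-1}P_{1/2}\rho(l)$ is bounded by \eqref{eq:mass}. Then \eqref{eq:final}, \eqref{eq:lower} and \eqref{eq:holder} imply
$$S_{2p+4}\lesssim\kappa^{1/2}S_{2p+2}\lesssim\kappa^{1/2}\sigma^{-2}d^{1/(p+2)}S_{2p+4}.$$
But $\kappa^{1/2}\sigma^{-2}d^{1/(p+2)}\lesssim\ep^{(1-a_*)/2-3\zeta-n/p}$, which tends to $0$ if $p$ is large. This is again a contradiction, and theorem \ref{theo:3} is proved.\qed

\end{document}
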